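\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\hc}{\widehat c}

\title{Smoothed Bounds of Low Degree for the $k$-Means Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lloyd's $k$-means method can take exponentially many iterations, and smoothed
analysis is the standard explanation of why it is nevertheless fast. For $n$
points in $\R^d$ under Gaussian noise of standard deviation $\sigma$, Arthur,
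Manthey and R\"oglin proved in 2009 that the expected number of iterations is
$\widetilde O(n^{34}k^{34}d^8/\sigma^6)$. They left open the problem of finding
a polynomial of small degree. We prove the bound
$\widetilde O(n^7k^3d^4/\sigma^6)$ in the same model, for all $d\ge2$, all $k$,
and the worst choice of initial centers.

The proof adapts the balance between rank bounds and union bounds that
Boodaghians, Kulkarni and Mehta used for network coordination games. An
iteration that reassigns $p$ points and makes little progress nearly satisfies
$p$ quadratic equations. We show that about half of them can always be treated
as independent. If the graph of reassignments has few cycles, we expose the
clusters one at a time, and most centers must land on prescribed spheres. If it
has many cycles, we fix the centers, and each independent cycle forces a point
onto a prescribed hyperplane.
\end{abstract}

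\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The $k$-means method \cite{Llo82} is among the most widely used algorithms for
clustering. It maintains $k$ centers and repeats two steps: every data point
joins its nearest center, and every center moves to the mean of its points.
Neither step increases the sum of squared distances from points to their
centers, so the method is a local search with a potential function.

On real data the method usually stops after few iterations. In the worst case it
needs $2^{\Omega(n)}$ of them, even in the plane \cite{Vat11}. Arthur, Manthey
and R\"oglin \cite{AMR11} showed that such inputs are fragile. If $n$ points of
$[0,1]^d$ are perturbed by Gaussians of standard deviation $\sigma$, then the
expected number of iterations is
\begin{equation}\label{eq:amr}
O\big(n^{34}k^{34}d^8\log^4 n\,/\,\sigma^6\big).
\end{equation}
They presented this as a first step towards ``a small polynomial bound.'' As far
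as we know, \eqref{eq:amr} has remained the best bound for general $k$ and $d$.

\paragraph{Question.} Is the smoothed running time of the $k$-means method
bounded by a polynomial of small degree?
\medskip

We give a bound of degree $7$ in $n$ and degree $3$ in $k$, up to logarithmic
factors.

\paragraph{Smoothed Analysis.} In the model of Spielman and Teng \cite{ST04}, an
adversary chooses an input and nature adds a little noise to it. For a local
search, one usually shows that after the perturbation no step, or no short run of
steps, improves the potential by a tiny amount. The obstacle is that there are
exponentially many steps to consider.

Boodaghians, Kulkarni and Mehta \cite{BKM18}, building on work on local-max-cut
\cite{ER14,ABPW17}, overcome this obstacle for network coordination games. They
describe a run by its active players only, and remove the inactive players by
bucketing their influence or by taking cyclic sums in which it cancels. They then
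prove two rank bounds, for two complementary kinds of run, so that one of the two
is always a constant fraction of the length of the description. The degree of the
final polynomial is governed by this fraction. We follow the same plan for
$k$-means and obtain a fraction of about $1/2$.

\paragraph{Summary of Our Results.} For every $d\ge2$, the expected number of
iterations on a smoothed instance is
\[
\widetilde O\big(n^7k^3d^4/\sigma^6\big)
\]
(Theorem~\ref{thm:exp}), where $\widetilde O$ hides powers of $\log n$. With
probability at least $1-\gamma-n^{-2}$ it is
$\widetilde O(n^7k^2d^3/(\gamma\sigma^6))$ (Theorem~\ref{thm:whp}). Both bounds
allow the initial centers to be chosen after the noise is seen. They follow from
a lower bound on the progress of a single iteration (Theorem~\ref{thm:gain}). We
do not claim that the exponent $7$ is optimal; the exact smoothed complexity
remains open.

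\subsection{Small Exponents: Challenges and Techniques}

An iteration is summarized by its \emph{exchange graph}, which has a vertex for
each cluster that changes and an edge for each reassigned point. If the iteration
makes little progress, every reassigned point is almost equidistant from its two
centers. Naming $p$ such points costs about $n^p$ in a union bound. Three
obstacles keep the $p$ equations from paying this cost directly.

\begin{itemize}
\item \textbf{Rank analysis:} The centers are estimated from the reassigned
points, so the equations are quadratic and share their variables. Conditioning on
the centers makes them linear, but guarantees only one equation per independent
cycle. We prove a second rank bound, which uses the randomness of the centers and
gives almost one equation per vertex. The two bounds add up to at least $p-1$.

\item \textbf{Cut vertices:} The second bound loses an equation at each end block
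of the graph. We recover these equations on the side of the first bound. When the
equations of an end block are summed, the points cancel and a relation among the
centers remains.

\item \textbf{Close centers:} The bisector of two nearby centers is sensitive to
errors in their positions. We show that the distance between two active centers
is at least proportional to the sizes of their clusters. The error in a center
grows only as the square root of the size, so the worst distance and the worst
error do not occur together.
\end{itemize}

\subsection{Related Work}

The closest work is \cite{AMR11}, and we use several of its ideas. Our exchange
graph is its transition graph. Its transition blueprints recover the center of a
cluster from the points that enter and leave when the size changes, and round the
center to a lattice otherwise. It tests the reassigned points against the
resulting approximate bisectors. It also rules out small balanced exchanges, and
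it bounds the distance between centers by observing that close centers force many
points near a hyperplane. Our Lemma~\ref{lem:sep} sharpens this last argument.
The pair of complementary rank bounds, and the end-block equations that make them
add up, are new.

\paragraph{Smoothed analysis of local search.} Earlier bounds for $k$-means were
polynomial in $n^k$ \cite{AV09}, and then in $n^{\sqrt k}$ or in $k^{kd}$ and $n$
\cite{MR09}. The latter paper also gives a polynomial bound for $d=1$, a case we
do not treat. Manthey and van Rhijn \cite{MvR23} analyze the related
Hartigan--Wong method. The rank method rests on a lemma of R\"oglin
\cite{Rog08}. Adding repeated moves to cancel inactive vertices is due to
Etscheid and R\"oglin \cite{ER14}, and bucketing their influence is due to Angel,
Bubeck, Peres and Wei \cite{ABPW17}. Sharper rank bounds later improved the
running times for local-max-cut \cite{BCC19,CGVYZ20}.

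\paragraph{Worst-case analysis.} Superpolynomial lower bounds appear in
\cite{AV06,Vat11}, and the general upper bound is $n^{O(kd)}$ \cite{IKI00}.
Har-Peled and Sadri \cite{HS05} give bounds in terms of the spread of the input,
on the line and for variants of the method. Pokojovy, Jobe and Lacoste-Julien
\cite{PJL26} view the method as a Frank--Wolfe algorithm and bound the rate at
which it approaches stationarity. Our concern is exact termination.

\section{Clustering Model and Smoothed Analysis}

\paragraph{Notation:} We write $[n]=\{1,\dots,n\}$ and $\|\cdot\|$ for the
Euclidean norm. Throughout, $d\ge2$ and $2\le k\le n$, and $O(\cdot)$ hides only
absolute constants.

\subsection{The $k$-Means Method}\label{sec:method}

The input is a list of points $x_e\in\R^d$, $e\in[n]$, and $k$ initial centers.
An \emph{iteration} assigns each point to its nearest center, with ties going to
the smaller index. It then deletes the centers that received no point and moves
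each remaining center to the mean of its cluster. The method stops when an
iteration leaves the centers unchanged. Let $T$ be the largest number of
iterations over all choices of initial centers. For every input,
$T\le n^{O(kd)}$ (\cite{IKI00}; see \cite[Section 1.1]{AMR11}).

Call an iteration \emph{regular} if it is not the first, deletes no center, and
reassigns at least one point. All but at most $k+1$ iterations of a run are
regular. For a regular iteration, let $C_j,C_j'\subseteq[n]$ be cluster $j$
before and after it, and let $c_j,c_j'$ be their means. Any two of the $C_j$ are
weakly separated by a hyperplane, namely the bisector of the two centers that
produced them. (Those centers are distinct, since both clusters are nonempty.)
The same holds for any two of the $C_j'$.

\paragraph{The potential.} Let $\Psi=\sum_j\sum_{e\in C_j}\|x_e-c_j\|^2$. This
quantity never increases. For a point $e$ that moves from cluster $i$ to cluster
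$j$, let
\[
g_e=\|x_e-c_i\|^2-\|x_e-c_j\|^2\ \ge 0 .
\]
The distance from $x_e$ to the bisector of $c_i$ and $c_j$ is
$g_e/(2\|c_i-c_j\|)$. The \emph{gain} of a regular iteration is its decrease in
$\Psi$, which equals
\begin{equation}\label{eq:gain}
\sum_{e\text{ reassigned}}g_e+\sum_j|C_j'|\,\|c_j'-c_j\|^2 .
\end{equation}

\begin{defn}[Minimum Gain]
We denote by $\Delta$ the smallest gain of a regular iteration, over all runs
from all initial centers. If there is no such iteration, $\Delta=\infty$.
\end{defn}

\subsection{Smoothed Instances}

\begin{defn}[$\sigma$-Smoothed Instance]
Let $0<\sigma\le1$. An adversary chooses $\mu_1,\dots,\mu_n\in[0,1]^d$, and the
points $x_e\sim N(\mu_e,\sigma^2I_d)$ are drawn independently.
\end{defn}

This is the model of \cite{AMR11}. The method is invariant under scaling, so we
may divide all points by $\sigma$ and work with noise of unit variance.

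\section{Overview of Our Results and Techniques}

Our main results are the following. The proofs are in
Appendices~\ref{sec:one} and~\ref{sec:exp}.

\begin{thm}\label{thm:exp}
On every $\sigma$-smoothed instance,
\[
\E[T]=O\big(n^7k^3d\,(d+\log n)^3\log^2n\,/\,\sigma^6\big).
\]
\end{thm}

\begin{thm}\label{thm:whp}
On every $\sigma$-smoothed instance and for every $\gamma\in(0,1)$, with
probability at least $1-\gamma-n^{-2}$,
\[
T=O\big(n^7k^2(d+\log n)^3\log n\,/\,(\gamma\sigma^6)\big).
\]
\end{thm}

If all points lie within distance $D$ of the origin, then $\Psi\le nD^2$ after
the first iteration. Both theorems therefore reduce to a bound on the minimum
gain.

\begin{thm}\label{thm:gain}
Let $x_e\sim N(\mu_e,I_d)$ be independent, with arbitrary means. For all
$D\ge\sqrt d$ and $\eps>0$,
\[
\Pr\Big[\max_e\|x_e\|\le D\ \text{ and }\ \Delta\le\eps\Big]
=O\big(n^6k^2D^4\,\eps\log n\big).
\]
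\end{thm}

Until Appendix~\ref{sec:exp}, the points are distributed as in
Theorem~\ref{thm:gain}.

\subsection{The Rank Framework}

We use a Gaussian form of the lemma of \cite{Rog08} on which
\cite{ER14,ABPW17,BKM18} rely.

\begin{lem}\label{lem:rank}
Let $\alpha_1,\dots,\alpha_r\in\mathbb Z^n$ be linearly independent, and let
$X_i=\sum_e\alpha_i(e)x_e$. Let $\lambda_i$ be the squared distance from
$\alpha_i$ to the span of $\alpha_1,\dots,\alpha_{i-1}$. Given
$X_1,\dots,X_{i-1}$, the vector $X_i$ is Gaussian with covariance
$\lambda_iI_d$. Moreover $\lambda_1\cdots\lambda_r\ge1$, and for all
$\eta_1,\dots,\eta_r>0$,
\[
\Pr\big[\|X_i\|\le\eta_i\text{ for all }i\big]\le\prod_i\eta_i^d .
\]
\end{lem}
\begin{proof}
The first statement follows by Gram--Schmidt orthogonalization. The product of
the $\lambda_i$ is the Gram determinant of the $\alpha_i$, a positive integer.
Hence the joint density of the $X_i$ is at most $(2\pi)^{-rd/2}$. Finally, a ball
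of radius $\eta$ has volume at most $(2\eta)^d$.
\end{proof}

\paragraph{Rank against union bound.} Suppose that an event is described by $p$
points and implies $r$ independent conditions, each of probability $\tau$. The
union bound is then about $n^p\tau^r$, so we need $\tau\le n^{-p/r}$. Our task is
to keep $p/r$ small for every exchange graph.

\subsection{Notation}\label{sec:notation}

A regular iteration is \emph{slow} if its gain is at most $\eps$. Cluster $j$ is
\emph{active} if $C_j\ne C_j'$. The \emph{exchange graph} is the directed
multigraph on the active clusters with an edge from $i$ to $j$, labelled $e$, for
each point $e$ that moves from $i$ to $j$. Connectivity always refers to the
underlying undirected graph. For an active cluster $j$, define
\[
z_j=\mathbf 1_{C_j'}-\mathbf 1_{C_j},\qquad
\beta_j=\sum_ez_j(e),\qquad
s_j=\sum_ez_j(e)\,x_e,\qquad
N_j=|C_j\cup C_j'| .
\]
Thus $z_j$ is a row of the incidence matrix of the graph,
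$|\beta_j|\le\deg j=\|z_j\|^2$, and $2\le N_j\le n$. We call $j$ \emph{balanced}
if $\beta_j=0$.

Since $c_j$ is the mean of $C_j$, we have
$R_j:=s_j-\beta_jc_j=|C_j'|(c_j'-c_j)$. By \eqref{eq:gain}, a slow iteration
satisfies
\begin{equation}\label{eq:slow}
\sum_eg_e\le\eps,\qquad
\|c_j'-c_j\|\le\sqrt\eps,\qquad
\|R_j\|\le\sqrt{N_j\eps}.
\end{equation}

\subsection{Rank Bounds and Union Bounds}

The points that do not move influence an iteration only through the centers. If
$j$ is unbalanced, then \eqref{eq:slow} shows that $s_j/\beta_j$ is a good proxy
for $c_j$. If $j$ is balanced, we guess $c_j$. The guess has $d$ degrees of
freedom, and it is paid for by the $d$ equations $s_j\approx0$.

Take a connected component of the exchange graph, with $p$ edges and $m$
vertices. Let $\ell$ be its number of end blocks, or $2$ if it has no cut vertex.
After discarding some degenerate cases, we prove two rank bounds $r_1,r_2$ with
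$r_1+r_2\ge p-1$. The table shows how they are used. It omits factors of $k$,
$D$ and $\log n$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc}
Case&Rank&Probability per equation&Union bound per equation\\\hline
$r_1\ge r_2$&$r_1=m-\ell$&$\sqrt{n\eps}$&$n^{5/2}$\\
$r_2>r_1$&$r_2\ge p-m+\ell-1$&$n\sqrt\eps$&$n^2$
\end{tabular}
\end{center}

In both rows the last two entries multiply to $n^3\sqrt\eps$. This gives a
minimum gain of about $n^{-6}$, and hence about $n^7$ iterations.

\paragraph{Case I. Few Cycles.} Order the clusters so that all but $\ell$ of them
have both an earlier and a later neighbor, and expose their points in this order.
An edge to an earlier cluster prescribes the distance from the new center to a
known point. An edge to a later cluster carries a point that has not yet been
seen, so the new center is still random. It is unlikely to land on the prescribed
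sphere.

\paragraph{Case II. Many Cycles.} Shift the points on a cycle of the graph by a
common vector, with signs given by the directions of the edges. The shifts cancel
in every $s_j$, as the inactive players cancel in the cyclic sums of
\cite{BKM18}. So even after all proxy centers are fixed, each of the $p-m+1$
fundamental cycles can move a point off its bisector. Sums over end blocks give
further equations. These involve only the centers, so they can be imposed first.

\appendix

\section{Smoothed Analysis of a Single Iteration}\label{sec:one}

This appendix proves Theorem~\ref{thm:gain}. Let $\mathbb B$ be the closed ball
of radius $D$ about the origin. \emph{Every event concerning an iteration is
understood to include the condition that all points lie in $\mathbb B$.} All
cluster means then lie in $\mathbb B$ as well. Set
\[
L=\lceil\log_2n\rceil,\qquad
\zeta=n^3kD^2\sqrt{L\eps},\qquad
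\kappa=\frac1{250\,n}.
\]
We must show that a slow iteration exists with probability $O(\zeta^2)$. We may
assume that $\zeta\le\zeta_0$ for a sufficiently small absolute constant
$\zeta_0$. In particular,
\begin{equation}\label{eq:small}
\sqrt\eps\le\kappa/6\qquad\text{and}\qquad 2n\eps\le1\le D .
\end{equation}

\subsection{Anti-Concentration and Counting}

\begin{lem}\label{lem:gauss}
Let $X\sim N(\mu,vI_d)$ and $y\in\R^d$.
\begin{enumerate}
\item[(a)] $\Pr[\|X-y\|\le r]\le(r/\sqrt v)^d$.
\item[(b)] The density of $\|X-y\|^2$ is at most $1/(2v)$.
\item[(c)] If $v=1$, the signed distance from $X$ to a fixed hyperplane has
density at most $1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (c) follow by bounding the Gaussian density by its maximum. For
(b), the noncentral chi-square variable $\|X-y\|^2/v$ is a mixture of central
ones with at least $d\ge2$ degrees of freedom. Each of these is the sum of a
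$\chi^2_2$ variable, whose density is at most $1/2$, and an independent variable.
\end{proof}

\begin{lem}\label{lem:net}
For $0<w\le D$ there is a family $\mathcal H_w$ of at most $(20D/w)^d$
hyperplanes with the following property. For every hyperplane $H$ that meets
$\mathbb B$, there is $\widetilde H\in\mathcal H_w$ such that the distances from
any point of $\mathbb B$ to $H$ and to $\widetilde H$ differ by at most $w$.
\end{lem}
\begin{proof}
Write $H=\{x:\ip{\nu,x}=t\}$ with $\|\nu\|=1$ and $|t|\le D$. A packing argument
in a spherical shell gives an $a$-net of the unit sphere with at most
$2d(1+2/a)^{d-1}$ points. Round $\nu$ to such a net with $a=w/(2D)$, and round
$t$ to the nearest multiple of $w$. The number of choices is at most
$2d(5D/w)^{d-1}\cdot4D/w\le(20D/w)^d$.
\end{proof}

\begin{defn}[Pattern]
A \emph{pattern} is a connected directed multigraph without loops, with between
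$2$ and $k$ unlabelled vertices, whose edges are labelled by distinct elements of
$[n]$. Its incidence matrix defines $z_j$, $\beta_j$ and $s_j$ as in
Section~\ref{sec:notation}.
\end{defn}

\begin{lem}\label{lem:count}
For $m\le p$, there are at most $(8n)^pm^{p-m}$ patterns with $p$ edges and $m$
vertices. Each of them satisfies $\prod_j\deg j\le4^p$.
\end{lem}
\begin{proof}
Each vertex is identified as the head or tail of a labelled edge, so the $m!$
numberings of the vertices of a pattern are distinct. The number of patterns is
therefore at most
\[
\binom np\frac{m^{2p}}{m!}
\le\Big(\frac{\ee n}p\Big)^pm^{2p}\Big(\frac\ee m\Big)^m
\le\ee^{2p}n^pm^{p-m}.
\]
For the second statement, use $\deg j\le2^{\deg j}$ and $\sum_j\deg j=2p$.
\end{proof}

\subsection{Degenerate Iterations}

\begin{defn}[Typical Iteration]
A \emph{balanced piece} is a connected subgraph of the exchange graph with at
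least three vertices, in which every vertex except possibly one is balanced and
has all its edges in the subgraph. A slow iteration is \emph{typical} if
\begin{enumerate}
\item[(P1)] $\|c_i-c_j\|>\kappa\max\{N_i,N_j\}$ for all distinct active clusters
$i,j$;
\item[(P2)] every balanced active cluster has degree at least $2d+2$;
\item[(P3)] any two clusters are joined by fewer than $2d+2$ edges; and
\item[(P4)] there is no balanced piece.
\end{enumerate}
\end{defn}

The next three lemmas show that, except with probability $O(\zeta^2)$, every slow
iteration is typical.

\begin{lem}\label{lem:sep}
The probability that some slow iteration violates (P1) is $O(\zeta^2)$.
\end{lem}
\begin{proof}
Suppose that $\|c_i-c_j\|\le\kappa N$, where $N=N_j$. By \eqref{eq:slow} and
\eqref{eq:small}, $\|c_i'-c_j'\|\le2\kappa N$. Let $H$ separate $C_j$ from $C_i$,
and let $H'$ separate $C_j'$ from $C_i'$. Both hyperplanes meet $\mathbb B$. The
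average distance from the points of $C_j$ to $H$ equals the distance from $c_j$
to $H$, which is at most $\kappa N$. Likewise, the average distance from the
points of $C_j'$ to $H'$ is at most $2\kappa N$.

Replace $H,H'$ by their approximations
$\widetilde H,\widetilde H'\in\mathcal H_{\kappa N}$. Let $t_e$ be the signed
distance from $x_e$ to $\widetilde H$ if $e\in C_j$, and to $\widetilde H'$ if
$e\in C_j'\setminus C_j$. Then
\begin{equation}\label{eq:thin}
\sum_{e\in C_j\cup C_j'}|t_e|\le5\kappa N^2
\qquad\text{and}\qquad
\|c_j'-c_j\|\le\sqrt\eps .
\end{equation}

Now fix the sets $C_j\ne C_j'$, the hyperplanes $\widetilde H,\widetilde H'$, and
an index $f$ that lies in exactly one of the two sets. The $N-1$ variables $t_e$
with $e\ne f$ are independent and have density at most $1/2$. An $\ell_1$-ball of
radius $a$ in $\R^{N-1}$ has volume $(2a)^{N-1}/(N-1)!$. Hence
$\sum_{e\ne f}|t_e|\le5\kappa N^2$ has probability at most
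\[
\frac{(5\kappa N^2)^{N-1}}{(N-1)!}\le(5\kappa N)^{N-1}\ee^N .
\]
The coefficient of $x_f$ in $c_j'-c_j$ has absolute value at least $1/N$. Given
the other points, the second condition in \eqref{eq:thin} therefore has
probability at most $(N\sqrt\eps)^d$.

There are at most $(3\ee n/N)^N$ pairs of sets whose union has size $N$. The
contribution of this value of $N$ is at most
\[
\Big(\frac{3\ee n}N\Big)^N\Big(\frac{20D}{\kappa N}\Big)^{2d}
(5\kappa N)^{N-1}\ee^N(N\sqrt\eps)^d
=\frac{(15\ee^2\kappa n)^N}{5\kappa N}
\Big(\frac{400D^2\sqrt\eps}{\kappa^2N}\Big)^d .
\]
Since $15\ee^2\kappa n\le1/2$, the sum over $N$ is at most
$50n\,(O(\zeta/n))^d=O(\zeta^2)$.
\end{proof}

\begin{lem}\label{lem:p2p3}
The probability that some slow iteration satisfies (P1) but violates (P2) or (P3)
is $O(\zeta^2)$.
\end{lem}
\begin{proof}
A balanced cluster has even degree and satisfies
$\|s_j\|=\|R_j\|\le\sqrt{n\eps}$. If (P2) fails, this holds for a nonzero
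$z_j\in\{0,\pm1\}^n$ with at most $2d$ nonzero entries. There are at most
$(3n)^{2d}$ such vectors. By Lemma~\ref{lem:rank}, the probability is at most
$(9n^2\sqrt{n\eps})^d\le(9\zeta)^d$.

By (P1), every reassigned point is within distance $w=\eps/\kappa$ of its
bisector. If (P3) fails, then $2d+2$ points are within distance $2w$ of one
member of $\mathcal H_w$. This has probability at most
\[
(20D/w)^d\,n^{2d+2}(2w)^{2d+2}=(80n^2Dw)^d(2nw)^2 ,
\]
which is $O(\zeta^2)$ because $n^2Dw\le250\zeta^2$.
\end{proof}

\begin{lem}\label{lem:p4}
The probability that some slow iteration satisfies (P1) and (P2) but violates
(P4) is $O(\zeta^2)$.
\end{lem}
\begin{proof}
Consider a balanced piece with $p$ edges and $m\ge3$ vertices. By (P2),
$2p\ge6(m-1)$, so $p\ge m$ and Lemma~\ref{lem:count} applies.

\emph{Sparse pieces: $p\le1.6\,dm$.} Any $m-1$ rows of the incidence matrix of a
connected graph are linearly independent. For the $m-1$ non-exceptional vertices
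we have $\|s_j\|\le\sqrt{n\eps}\le\zeta/(n^{2.5}m)$. We apply
Lemma~\ref{lem:rank} and sum over $p$, the pattern and the exceptional vertex.
For a given $m$, the probability is at most
\[
2m\Big[(8nm)^{1.6m}\Big(\frac\zeta{n^{2.5}m}\Big)^{m-1}\Big]^d
=2m\big[8^{1.6m}\,n^{2.5-0.9m}\,m^{0.6m+1}\,\zeta^{m-1}\big]^d .
\]
Since $2.5-0.9m<0$ and $n\ge m$, we have $n^{2.5-0.9m}m^{0.6m+1}\le m^{3.5}$. The
bound is thus $(O(\zeta))^{d(m-1)}$, and its sum over $m\ge3$ is $O(\zeta^2)$.

\emph{Dense pieces: $p>1.6\,dm$.} Round each of the $m$ centers to an
$(\eps/D)$-net of $\mathbb B$ with at most $(3D^2/\eps)^d$ points. Each squared
distance from a data point to a center changes by at most $4\eps$. By (P1), the
rounded centers are at least $2\kappa-2\eps/D\ge\kappa$ apart. So each of the $p$
points is within distance $9\eps/(2\kappa)$ of its rounded bisector. For a fixed
pattern and fixed rounded centers, this has probability $(O(n\eps))^p$. As
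$dm<5p/8$, the union bound for given $p$ and $m$ is
\[
(8nk)^p(3D^2/\eps)^{dm}(O(n\eps))^p
\le\big(O(n^2kD^{5/4}\eps^{3/8})\big)^p
\le\big(O(\zeta^{3/4})\big)^p .
\]
The last step uses $k\le n$ and $D\ge1$. Here $p\ge10$ and $m\le p$, so the sum
over $p$ and $m$ is $O(\zeta^2)$.
\end{proof}

\subsection{Block Sums and Proxy Centers}

The following identity adds up the equations of a part of the graph in such a way
that the points cancel, apart from the small terms $R_j$.

\begin{claim}\label{cl:sum}
Let $B$ be a set of active clusters, and let $h\notin B$ be a cluster such that
every edge touching $B$ has both ends in $B\cup\{h\}$. Then
\[
\sum_{e\text{ touching }B}g_e
=\sum_{j\in B}\Big(\beta_j\|c_j-c_h\|^2+2\ip{R_j,\,c_j-c_h}\Big).
\]
\end{claim}
\begin{proof}
For an edge $e$ touching $B$, we have $\sum_{j\in B\cup\{h\}}z_j(e)=0$. Hence
\[
g_e=\sum_{j\in B}z_j(e)\big(\|x_e-c_h\|^2-\|x_e-c_j\|^2\big)
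=\sum_{j\in B}z_j(e)\big(\|c_j-c_h\|^2+2\ip{x_e-c_j,\,c_j-c_h}\big).
\]
Now sum over $e$.
\end{proof}

In a connected graph with a cut vertex, an \emph{end block} is a block that
contains exactly one cut vertex. Its other vertices form its \emph{interior}.
There are at least two end blocks, their interiors are disjoint, and every edge
at an interior vertex lies in the block.

\begin{defn}[Admissible Pattern]
A pattern is \emph{admissible} if
\begin{enumerate}
\item[(i)] it has at least four edges, and every vertex has two distinct
neighbors;
\item[(ii)] every balanced vertex has degree at least $2d+2$; and
\item[(iii)] either it has a cut vertex and every end block has an unbalanced
interior vertex, or it has no cut vertex and has at least two unbalanced
vertices.
\end{enumerate}
\end{defn}

We say that a pattern \emph{occurs} if it is a component of the exchange graph of
a typical slow iteration.

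\begin{lem}\label{lem:adm}
Every pattern that occurs is admissible.
\end{lem}
\begin{proof}
Condition (ii) is (P2). Suppose that a vertex $j$ has a single neighbor $h$. By
(P2) and (P3), $j$ is unbalanced. Let $\delta=\|c_j-c_h\|$. Claim~\ref{cl:sum}
with $B=\{j\}$, together with \eqref{eq:slow}, gives
$\delta^2\le\eps+2\delta\sqrt{N_j\eps}$. Hence
$\delta\le3\sqrt{N_j\eps}\le\kappa N_j$, contradicting (P1).

So every vertex has two distinct neighbors. If there are at most three edges, the
pattern is a triangle. Every orientation of a triangle has a balanced vertex,
which contradicts (P2). This proves (i).

By (i), the pattern and each of its end blocks have at least three vertices. If
(iii) failed, an end block or the whole pattern would be a balanced piece,
contradicting (P4).
\end{proof}

\paragraph{Notation.} Fix an admissible pattern $G$ with $p$ edges and $m$
vertices, of which $b$ are balanced. By (i) and (ii),
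\begin{equation}\label{eq:excess}
p-m=\sum_j\big(\tfrac12\deg j-1\big)\ge db .
\end{equation}
We \emph{mark} unbalanced vertices $v_1,\dots,v_\ell$ and define a number $q$ as
follows.
\begin{itemize}
\item If $G$ has a cut vertex, let its end blocks have interiors
$B_1,\dots,B_\ell$ and cut vertices $h_1,\dots,h_\ell$. Mark one unbalanced
vertex $v_t$ in each $B_t$. Put $q=\ell-1$ and $w_t=\sum_{j\in B_t}\deg j$.
\item Otherwise, mark any two unbalanced vertices, and put $\ell=2$ and $q=0$.
\end{itemize}
The two ranks are
\begin{equation}\label{eq:ranks}
r_1=m-\ell,\qquad r_2=p-m+1+q,\qquad\text{so that}\qquad r_1+r_2\ge p-1 .
\end{equation}

The \emph{scale} of a balanced cluster $j$ is the power of two $a_j$ with
$N_j\le a_j<2N_j$. There are at most $L^b$ choices of scales. Fix one, and put
$\eta_j=\sqrt{a_j\eps}$.

\begin{defn}[Proxy Centers]
For each balanced vertex $j$, draw $Y_j\sim N(0,(D^2/d)I_d)$ independently of
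everything else. Define $\hc_j=Y_j$ if $j$ is balanced, and $\hc_j=s_j/\beta_j$
otherwise. Let
\[
\theta=25D\sqrt{n\eps},\qquad\rho=4000\,nD\sqrt\eps ,
\]
and let $\mathcal W$ be the event that all of the following hold:
\begin{enumerate}
\item[(W1)] $\|s_j\|\le\eta_j$ for every balanced $j$;
\item[(W2)] $\big|\|x_e-\hc_i\|^2-\|x_e-\hc_j\|^2\big|\le\theta$ for every edge
$e$, with ends $i,j$;
\item[(W3)] for every such edge, $\hc_i\ne\hc_j$, and $x_e$ is within distance
$\rho$ of their bisector;
\item[(W4)] $\big|\sum_{j\in B_t}\beta_j\|\hc_j-\hc_{h_t}\|^2\big|\le\theta w_t$
for $1\le t\le q$.
\end{enumerate}
\end{defn}

The event $\mathcal W$ involves only the $Y_j$ and the points on the edges of
$G$. The random guesses $Y_j$ take the place of buckets.

\begin{lem}\label{lem:proxy}
$\displaystyle\Pr[G\text{ occurs with the chosen scales}]
\le\Pr[\mathcal W]\prod_{j\text{ balanced}}(10D/\eta_j)^d$.
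\end{lem}
\begin{proof}
Fix points for which $G$ occurs with these scales, and fix an iteration in which
it does. For balanced $j$, the ball of radius $\eta_j\le1$ about $c_j$ lies
within distance $2D$ of the origin and contains a cube of side $2\eta_j/\sqrt d$.
So $Y_j$ falls in this ball with probability at least
\[
(2\eta_j/\sqrt d)^d\,(2\pi D^2/d)^{-d/2}\,\ee^{-2d}\ge\big(\eta_j/(10D)\big)^d .
\]
By Fubini's theorem, it suffices to show that $\mathcal W$ holds when every $Y_j$
falls in its ball. In that case
\[
\|\hc_j-c_j\|\le\sqrt{2N_j\eps}\le1\qquad\text{for every vertex }j,
\]
because $\hc_j-c_j=R_j/\beta_j$ when $j$ is unbalanced. Condition (W1) follows
from \eqref{eq:slow}.

For an edge $e$ with ends $i,j$, let $N=\max\{N_i,N_j\}$ and $\xi=\sqrt{2N\eps}$.
Replacing a center by its proxy changes its squared distance to $x_e$ by at most
$\xi(4D+\xi)\le5D\xi$. Therefore
\[
\big|\|x_e-\hc_i\|^2-\|x_e-\hc_j\|^2\big|\le\eps+10D\xi\le16D\sqrt{N\eps},
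\]
which gives (W2). By (P1) and \eqref{eq:small},
$\|\hc_i-\hc_j\|\ge\kappa N-2\xi\ge\kappa N/2$. The distance from $x_e$ to the
bisector of the proxies is thus at most $16D\sqrt{N\eps}/(\kappa N)\le\rho$,
which gives (W3).

Finally, Claim~\ref{cl:sum} and \eqref{eq:slow} give
\[
\Big|\sum_{j\in B_t}\beta_j\|c_j-c_{h_t}\|^2\Big|\le\eps+4D\sqrt{n\eps}\,|B_t| .
\]
Passing to the proxies changes each squared distance here by at most
$12D\sqrt{2n\eps}\le17D\sqrt{n\eps}$. Both $|B_t|$ and $\sum_{j\in B_t}|\beta_j|$
are at most $w_t$, so (W4) follows.
\end{proof}

\subsection{The Two Rank Bounds}

Both bounds below hold for every admissible pattern. The case distinction only
decides which of them is used.

\subsubsection{Case I: Few Cycles}

We use $st$-numberings \cite{LEC67}. If $st$ is an edge of a $2$-connected graph,
then the vertices can be ordered with $s$ first and $t$ last, so that every other
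vertex has both an earlier and a later neighbor.

\begin{claim}\label{cl:order}
The vertices of $G$ can be ordered so that every vertex except $v_\ell$ has a
later neighbor, and every unmarked vertex has an earlier neighbor.
\end{claim}
\begin{proof}
Add a new vertex $s$ adjacent to the marked vertices. The new graph is
$2$-connected. Indeed, deleting $s$ leaves $G$. If we delete a vertex $v$ of $G$
that is not a cut vertex, then $G-v$ is connected and contains a marked vertex.
If $v$ is a cut vertex, then every component of $G-v$ contains the interior of an
end block, and so it is joined to $s$. Take an $st$-numbering with $t=v_\ell$,
and delete $s$.
\end{proof}

\begin{lem}\label{lem:case1}
$\displaystyle\Pr[\mathcal W]\le16^p\,\theta^{r_1}\prod_{j\text{ balanced}}\eta_j^d$.
\end{lem}
\begin{proof}
Process the vertices in the order of Claim~\ref{cl:order}. At vertex $j$, expose
the points on the edges between $j$ and later vertices, and also $Y_j$ if $j$ is
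balanced. After this step $s_j$ and $\hc_j$ are known.

Let $j\ne v_\ell$, and condition on everything exposed before $j$. At least one
point is exposed at $j$, so $s_j$ is a spherical Gaussian with variance at least
$1$ in each coordinate. The proxy $\hc_j$ is also a spherical Gaussian. Its
variance is at least $1/\beta_j^2$ if $j$ is unbalanced, and is $D^2/d\ge1$ if
$j$ is balanced.

If $j$ is balanced, its condition in (W1) has probability at most $\eta_j^d$, by
Lemma~\ref{lem:gauss}(a). If $j$ is unmarked, choose an edge $e$ between $j$ and
an earlier vertex $i$. Both $x_e$ and $\hc_i$ are known, so (W2) confines
$\|\hc_j-x_e\|^2$ to a known interval of length $2\theta$. By
Lemma~\ref{lem:gauss}(b), this has probability at most $\theta(\deg j)^2$. If $j$
is both balanced and unmarked, these two events are conditionally independent,
since one concerns $s_j$ and the other $Y_j$.

The vertex $v_\ell$ is neither balanced nor unmarked, and there are $r_1$
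unmarked vertices. We multiply the conditional bounds and use
$\prod_j\deg j\le4^p$.
\end{proof}

\subsubsection{Case II: Many Cycles}

Here we use Oppenheim's inequality \cite{Opp30}. For positive semidefinite
matrices $P$ and $S$, the entrywise product satisfies
$\det(P\circ S)\ge\det P\cdot\prod_iS_{ii}$.

\begin{claim}\label{cl:cycles}
Given all the $s_j$ and $Y_j$, the conditional probability of (W3) is at most
$2^p\rho^{\,p-m+1}$.
\end{claim}
\begin{proof}
The conditioning fixes all proxies. We may assume that adjacent proxies are
distinct, since otherwise (W3) fails. Let $\nu_e$ be a unit normal of the proxy
bisector of edge $e$. Fix a spanning tree, and let $F$ be the set of the $p-m+1$
edges outside it. Condition (W3) confines each $\ip{\nu_e,x_e}$, $e\in F$, to a
fixed interval of length $2\rho$.

The orthogonal complement in $\R^p$ of the vectors $z_j$ is the cycle space of
$G$. Let $\Pi$ be the orthogonal projection onto it. Under the conditioning, the
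$d$ coordinates of $(x_e)_{e\in G}$ are independent Gaussian vectors in $\R^p$,
each with covariance $\Pi$. Hence $(\ip{\nu_e,x_e})_{e\in F}$ is Gaussian with
covariance $\Pi_F\circ S$. Here $\Pi_F$ is the principal submatrix of $\Pi$ on
$F$, and $S_{ef}=\ip{\nu_e,\nu_f}$. By Oppenheim's inequality, the determinant of
this covariance is at least $\det\Pi_F$.

Let $Q$ be the $p\times|F|$ matrix whose columns are the signed fundamental
cycles. Its rows indexed by $F$ form the identity. From
$\Pi=Q(Q^{\mathsf T}Q)^{-1}Q^{\mathsf T}$ we get $\Pi_F=(Q^{\mathsf T}Q)^{-1}$.
The matrix $Q$ is totally unimodular, so the Cauchy--Binet formula gives
$\det(Q^{\mathsf T}Q)\le\binom p{|F|}\le2^p$. The joint density of the
$\ip{\nu_e,x_e}$ is therefore at most $(2\pi)^{-|F|/2}2^{p/2}$. Multiplying by
the volume $(2\rho)^{|F|}$ proves the claim.
\end{proof}

\begin{lem}\label{lem:case2}
$\displaystyle\Pr[\mathcal W]\le128^p\,\rho^{r_2}\prod_{j\text{ balanced}}\eta_j^d$.
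\end{lem}
\begin{proof}
Condition on the $Y_j$. The vectors $z_j$ with $j\ne v_\ell$ are linearly
independent. We expose the corresponding sums $s_j$, but not the individual
points. The balanced vertices come first, then the remaining unmarked vertices,
and then $v_1,\dots,v_{\ell-1}$. Let $\lambda_j\le\deg j$ be the conditional
variances of Lemma~\ref{lem:rank} for this order. That lemma bounds the
probability of (W1) by $\prod\eta_j^d$.

Let $t\le q$. The only marked vertex in $B_t\cup\{h_t\}$ is $v=v_t$. So when
$s_v$ is about to be exposed, all proxies in the $t$-th condition of (W4) are
known except $\hc_v$. The condition confines $\|\hc_v-\hc_{h_t}\|^2$ to a known
interval of length $2\theta w_t/|\beta_v|$. The conditional variance of $\hc_v$
is $\lambda_v/\beta_v^2$. By Lemma~\ref{lem:gauss}(b), the condition has
probability at most $\theta w_t|\beta_v|/\lambda_v$.

We multiply these bounds over $t\le q$. Since $\sum_tw_t\le2p$, we have
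$\prod_tw_t\le4^p$. Also $\prod_t|\beta_{v_t}|\le4^p$ by Lemma~\ref{lem:count}.
If $q>0$, then $\prod_{j\ne v_\ell}\lambda_j\ge1$ implies
\[
\prod_{t\le q}\lambda_{v_t}^{-1}\le\prod_{j\text{ unmarked}}\lambda_j\le4^p .
\]
Thus (W1) and (W4) hold together with probability at most
$64^p\theta^q\prod\eta_j^d$.

The last sum $s_{v_\ell}$ is now known, because $\sum_js_j=0$.
Claim~\ref{cl:cycles} contributes a further factor $2^p\rho^{\,p-m+1}$. The lemma
follows from $\theta\le\rho$.
\end{proof}

\subsection{Combining the Two Cases}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
By Lemmas~\ref{lem:sep}--\ref{lem:p4} and~\ref{lem:adm}, it remains to show that
some admissible pattern occurs with probability $O(\zeta^2)$.

Fix such a pattern $G$. We combine Lemma~\ref{lem:proxy} with
Lemmas~\ref{lem:case1} and~\ref{lem:case2}. The factors $\eta_j^d$ cancel. We sum
over the $L^b$ choices of scales, and use $2b\le db\le p-m$ from
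\eqref{eq:excess}. This gives
\begin{equation}\label{eq:oneG}
\Pr[G\text{ occurs}]\le128^p\big(10D\sqrt L\big)^{p-m}
\min\{\theta^{r_1},\rho^{r_2}\}.
\end{equation}

Let $r=\max\{r_1,r_2\}$. By \eqref{eq:ranks} and $p\ge4$, we have $r\ge2$ and
$p-m\le r$. There are two cases.
\begin{itemize}
\item If $r_1\ge r_2$, then $p\le2r+1\le5r/2$, so
$n^p\theta^{r_1}\le(25n^3D\sqrt\eps)^r$.
\item If $r_2>r_1$, then $p\le r_1+r_2+1\le2r$, so
$n^p\rho^{r_2}\le(4000n^3D\sqrt\eps)^r$.
\end{itemize}
In both cases $r\ge\max\{2,\,2p/5\}$, and \eqref{eq:oneG} yields
\[
(8n)^pk^{p-m}\Pr[G\text{ occurs}]
\le1024^p\,(40000\,\zeta)^r
\le1024^p\,(40000\,\zeta_0)^{2p/5}\,(\zeta/\zeta_0)^2 .
\]
For small enough $\zeta_0$, the right side is at most $2^{-p}(\zeta/\zeta_0)^2$.
By Lemma~\ref{lem:count}, there are at most $(8n)^pk^{p-m}$ patterns with the
given $p$ and $m$. Summing over $m\le p$ and over $p$ gives
$\sum_pp\,2^{-p}(\zeta/\zeta_0)^2=O(\zeta^2)$.
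\end{proof}

\section{Expected Number of Iterations}\label{sec:exp}

We now derive Theorems~\ref{thm:whp} and~\ref{thm:exp}. The passage from a tail
bound to an expectation is the usual one, as in \cite{AMR11,ER14,BKM18}. We add a
change of measure, so that the radius of the input can be taken at its typical
value.

Let $M=\max_e\|x_e\|$ and $A=n^7k^2\log n$.

\begin{lem}\label{lem:tail}
Let $x_e\sim N(\mu_e,I_d)$ be independent, with arbitrary means, and let
$D\ge\sqrt d$. For all $t>0$,
\[
\Pr[M\le D,\ T>k+1+t]=O(AD^6/t),
\qquad
\E[T\cdot\mathbf 1_{M\le D}]=O(AD^6kd\log n).
\]
\end{lem}
\begin{proof}
The mean of a cluster is at least as good a center as the origin. So if $M\le D$,
then $\Psi\le nD^2$ after the first iteration. A run with more than $k+1+t$
iterations has more than $t$ regular ones, and hence $\Delta\le nD^2/t$.
Theorem~\ref{thm:gain} gives the first bound. For the second, sum the first over
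the integers $1\le t\le n^{O(kd)}$.
\end{proof}

Take a $\sigma$-smoothed instance and divide it by $\sigma$. Then
$x_e=\mu_e+\omega_e$, where $\omega_e\sim N(0,I_d)$ and
$\|\mu_e\|\le\sqrt d/\sigma$. Put
\[
D_0=8\sqrt{d+\ln n}\,/\,\sigma ,
\]
and let $D\ge D_0$. If $M>D$, then $\|\omega_e\|>D/2$ for some $e$. On the set
$\{\|\omega\|>D/2\}$, the density of $N(0,I_d)$ is at most $2^{d/2}\ee^{-D^2/16}$
times the density of $N(0,2I_d)$. Since $D^2/32\ge2d+2\ln n$, we also have
\begin{equation}\label{eq:radius}
n\,2^{d/2}\ee^{-D^2/16}\le\ee^{-D^2/32}\le n^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:whp}]
By the density comparison and \eqref{eq:radius}, $\Pr[M>D_0]\le n^{-2}$. Apply
Lemma~\ref{lem:tail} with $D=D_0$, and with $t$ a large constant multiple of
$AD_0^6/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $A'=Akd\log n$. Lemma~\ref{lem:tail} gives
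$\E[T\cdot\mathbf 1_{M\le D_0}]=O(A'D_0^6)$.

Write $\E_e$ for the expectation when the variance of $\omega_e$ alone is
doubled. A sample of $N(0,2I_d)$ is the sum of two independent samples of
$N(0,I_d)$, and one of them can be absorbed into $\mu_e$. Lemma~\ref{lem:tail}
allows arbitrary means, so it also holds for $\E_e$. For $D\ge D_0$, the density
comparison and \eqref{eq:radius} give
\[
\E[T\cdot\mathbf 1_{D<M\le2D}]
\le\sum_e2^{d/2}\ee^{-D^2/16}\,\E_e[T\cdot\mathbf 1_{M\le2D}]
=O\big(A'D^6\ee^{-D^2/32}\big).
\]
The sum of these terms over $D=D_0,2D_0,4D_0,\dots$ is $O(A')$. Hence
\[
\E[T]=O(A'D_0^6)=O\big(n^7k^3d\,(d+\log n)^3\log^2n\,/\,\sigma^6\big).
\qedhere
\]
\end{proof}

\end{document}
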